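# Elementary equivalence and bi-interpretability of linear groups without bounded generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every commutative ring $R$ and every $n\ge4$, the groups elementarily equivalent to $\mathrm{SL}_n(R)$ are exactly the groups $\mathrm{SL}_n(S)$ with $S\equiv R$. For $\mathrm{SL}_3$ this holds over integral domains but not over all rings. It also holds for the other simply connected Chevalley groups of rank at least two, under the usual invertibility assumptions. We give a necessary and sufficient condition for bi-interpretability of the group with the ring. For $\mathrm{SL}_n(F[x])$ it is a finiteness condition on symbol length in $K_2(F(x))$, and it can fail although the centre is finite. Finally, we classify the groups elementarily equivalent to $\mathrm{GL}_n(\mathcal O)$ for a ring of algebraic integers $\mathcal O$. When $\mathcal O^\times$ is infinite, exactly $\varphi(n)/2$ of them are finitely generated.

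## 1. Introduction

Rings are commutative with $1\neq0$, and $\mathcal O$ is the ring of integers of a number field. Bi-interpretations may use parameters. A finitely generated group is *first-order rigid* if every finitely generated group elementarily equivalent to it is isomorphic to it.

Let $\Phi$ be a reduced irreducible root system of rank at least $2$. Following [BG], call a ring $R$ *good* for $\Phi$ if $1/2\in R$ when $\Phi=A_2,B_\ell,C_\ell,F_4$, and $1/6\in R$ when $\Phi=G_2$. For the other types every ring is good. Call $R$ *admissible* if it is good, or if $\Phi=A_2$ and $R$ is an integral domain.

### Previous results

Myasnikov and Sohrabi [MS1, Theorems 2.4 and 2.6] proved that $\mathrm{SL}_n(\mathcal O)$, $n\ge3$, is bi-interpretable with $\mathcal O$, and that every group elementarily equivalent to it is $\mathrm{SL}_n(S)$ for some $S\equiv\mathcal O$. Their proof uses bounded generation [CK]. They treated fields in [MS2].

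Segal and Tent [ST] proved bi-interpretability over integral domains for Chevalley groups that are adjoint or have finite elementary width, with a mild condition on units in some types.

The most general results are due to Bunina and Gvozdevsky [BG, Theorems 2.7 and 2.8]. Over good rings they prove bi-interpretability and describe the elementarily equivalent groups in two cases:

- central quotients of Chevalley groups;
- Chevalley groups boundedly generated by commutators, suitable powers and a finite set.

They also give a Chevalley group with infinite centre for which both conclusions fail. They state that the case of nontrivial finite centre is open, and conjecture that failures occur there too. They leave open whether their bounded generation hypothesis holds over $\mathbb Z[x_1,\dots,x_d]$.

Avni and Meiri [AM, Theorem 1.7] considered finite central extensions of a finitely presented group that is bi-interpretable with $\mathbb Z$. They characterized bi-interpretability of such an extension with $\mathbb Z$ by finiteness of the width of a word $x^d[y,z]$.

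### New results

Let $G$ be the simply connected Chevalley–Demazure group scheme of type $\Phi$. Our first theorem removes bounded generation from the description of the models. The centre may be infinite.

**Theorem A.** *Let $R$ be admissible. A group $H$ is elementarily equivalent to $G(R)$ if and only if $H\cong G(S)$ for some ring $S\equiv R$.*

This covers $\mathrm{SL}_n$ over every ring for $n\ge4$, and over every domain for $n=3$. Proposition 3.2 shows that some hypothesis is needed for $n=3$.

The *standard interpretations* realize $G(R)$ as a group of matrices over $R$, and realize $R$ on a root subgroup.

**Theorem B.** *Let $R$ be admissible, and let $m$ be the exponent of the centre of $G(R)$. The following are equivalent.*

*(a) The standard interpretations form a bi-interpretation of $G(R)$ and $R$.*

*(b) There are $N$ and a finite set $\Sigma\subset G(R)$ such that every element of $G(R)$ is a product of at most $N$ commutators, $m$-th powers and elements of $\Sigma$.*

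*If $R$ is a domain, they are also equivalent to:*

*(c) $G(R)$ is bi-interpretable, by some pair of interpretations, with some integral domain.*

The implication (b)⇒(a) is essentially in [BG]. The converses are new in this generality.

For a field $K$, we say that $K_2(K)/m$ has *finite symbol length* if, for some $\ell$, each of its elements is a product of $\ell$ symbols.

**Theorem C.** *Let $F$ be a field, let $n\ge3$, and let $m$ be the number of $n$-th roots of unity in $F$. Then $\mathrm{SL}_n(F[x])$ is bi-interpretable with $F[x]$ if and only if $K_2(F(x))/m$ has finite symbol length. In particular:*

*(i) Bi-interpretability holds if $F$ is real closed, or is finitely generated over a finite or algebraically closed field.*

*(ii) If $F=k(t_1,t_2,\dots)$ is a rational function field in infinitely many variables and $m>1$, then $\mathrm{SL}_n(F[x])$ is not bi-interpretable with any integral domain.*

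Thus $\mathrm{SL}_n(\mathbb C[x])$ is bi-interpretable with $\mathbb C[x]$, although its elementary width and commutator width are infinite [vdK, DV]. The countable group $\mathrm{SL}_4(\mathbb Q(t_1,t_2,\dots)[x])$ has centre of order $2$ and is not bi-interpretable with its ring. For simply connected groups, the failure conjectured in [BG] therefore occurs for bi-interpretability, but never for the description of the models.

For the last theorem, write $\mathcal O^\times=\mu\times\langle\varepsilon_1,\dots,\varepsilon_r\rangle$, with $\mu$ finite and the second factor free of rank $r$. If $S\equiv\mathcal O$, the torsion subgroup $\mu_S$ of $S^\times$ is finite, so it has a complement $U$. We regard $U$ as a group of scalar matrices. Put
$$V_S=S^\times/\mu_S(S^\times)^n\cong(\mathbb Z/n)^r .$$
For an abelian group $A$ and an epimorphism $\pi:A\to V_S$, define
$$\mathcal G(S,U,A,\pi)=\{(gU,a)\in(\mathrm{GL}_n(S)/U)\times A:\ \det g=\pi(a)\text{ in }V_S\}.$$

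**Theorem D.** *Let $n\ge3$.*

*(i) The groups elementarily equivalent to $\mathrm{GL}_n(\mathcal O)$ are, up to isomorphism, exactly the groups $\mathcal G(S,U,A,\pi)$ with $S\equiv\mathcal O$ and $A\equiv\mathbb Z^r$.*

*(ii) If $r\ge1$, the finitely generated ones are exactly*
$$\Gamma_k=\{g\in\mathrm{GL}_n(\mathcal O):\det g\in\mu\langle\varepsilon_1^k,\varepsilon_2,\dots,\varepsilon_r\rangle\},\qquad k\ge1,\ \gcd(k,n)=1,$$
*and $\Gamma_k\cong\Gamma_l$ if and only if $k\equiv\pm l\pmod n$. So there are $\varphi(n)/2$ of them.*

*(iii) $\mathrm{GL}_n(\mathcal O)$ is first-order rigid if and only if $\mathcal O^\times$ is finite or $n\in\{3,4,6\}$.*

This corrects [MS1, Theorem 4.5], which asserts that every group elementarily equivalent to $\mathrm{GL}_n(\mathcal O)$ has the form $\mathrm{GL}_n(S)$. For $r\ge1$, take $S=\mathcal O$ and $A$ uncountable. The resulting group is uncountable and has countable derived subgroup, which is impossible for $\mathrm{GL}_n$ of a ring. Over fields, the need for such deformations was observed in [MS2].

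## 2. Coordinates modulo the centre

We write $[a,b]=aba^{-1}b^{-1}$. A star denotes an ultrapower. "Definable" means without parameters unless we say otherwise.

Fix a closed embedding $G\subset\mathrm{SL}_d$ over $\mathbb Z$, the identity if $G=\mathrm{SL}_n$. Let $x_\alpha(r)$ be the root elements, let $t_\alpha=x_\alpha(1)$, and let $E(R)$ be the group generated by all root elements. We use the following standard facts for admissible $R$.

- The subgroup $E(R)$ is normal in $G(R)$ [Su, Ta]. By the commutator formula it is perfect, and it is finitely generated if $R$ is.
- The centre of $G(R)$ is the kernel of $G(R)\to G_{\rm ad}(R)$, and the image $E_{\rm ad}(R)$ of $E(R)$ has trivial centralizer in $G_{\rm ad}(R)$ [AH].

In particular the centre has finite exponent and lies in the split torus. Since $G$ is simply connected, this torus lies in $E(R)$. Hence
$$Z(G(R))\subset[G(R),G(R)].\tag{1}$$

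Let $\Gamma$ be $G(R)$ or $\mathrm{GL}_n(R)$, with centre $Z$. Let $\Gamma^\sharp$ be the group $\Gamma$ with a unary predicate for each coset $t_\alpha Z$. Fix a root $\alpha_0$, put $X=x_{\alpha_0}(R)Z$, and define $\rho:X\to R$ by $\rho(x_{\alpha_0}(r)z)=r$. A tuple $y=(y_{ij})$ from $X$ *codes* the matrix $(\rho(y_{ij}))$.

The map $r\mapsto x_{\alpha_0}(r)Z$ is always definable in $R$. So condition (a) of Theorem B means precisely that the relation "$y$ codes $g$" is definable in $\Gamma$ with parameters. A weaker statement always holds.

**Lemma 2.1.** *Let $\Gamma=G(R)$ with $R$ admissible, or let $\Gamma=\mathrm{GL}_n(R)$ with $n\ge3$. The following are definable in $\Gamma^\sharp$: the set $X$; the pullbacks under $\rho$ of equality, addition and multiplication; and the relation "$y$ codes an element of $gZ$".*

*Proof.* For $G(R)$ with $R$ good, this is the bi-interpretation of $R$ and $G(R)/Z$ constructed in [BG, Theorem 2.7(2)], whose parameters are the cosets $t_\alpha Z$. We give a direct proof for $\mathrm{SL}_n$ and $\mathrm{GL}_n$, $n\ge3$, over any ring. It follows ideas of [MS1] and [ST].

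Each $t_{ij}$ is definable, being the commutator of any element of $t_{ik}Z$ with any element of $t_{kj}Z$. A matrix commutes with all $t_{kl}$ with $k\ne j$ and $l\ne i$ exactly when it has the form $\lambda I+be_{ij}$. So $x_{ij}(R)Z$ is definable. The identities
$$[x_{ik}(r)z,\ x_{kj}(s)z']=x_{ij}(rs)\qquad(z,z'\in Z)$$
now define the subgroups $x_{ij}(R)$, the maps $x_{ij}(r)\mapsto x_{kl}(r)$, and the multiplication of $R$. Addition is the group law.

Apply Suslin's theorem that $E_n$ is normal in $\mathrm{GL}_n$ to the generic matrix $M$ over the coordinate ring $\mathbb Z[\mathrm{GL}_n]$. It expresses $Mt_{ij}M^{-1}$ as a fixed product of elementary matrices whose parameters are regular functions of $M$. So, for $M\in\Gamma$, the element $Mt_{ij}M^{-1}$ is a definable function of a code of $M$. Finally, $M\in gZ$ if and only if $Mt_{ij}M^{-1}=gt_{ij}g^{-1}$ for all $i\ne j$. ∎

**Lemma 2.2.** *Let $\Gamma=G(R)$ with $R$ admissible. There is a group formula $\theta$, satisfied by $(t_\alpha)$, with the following property. For every tuple $(u_\alpha)$ in $\Gamma$ satisfying $\theta$, there is $f\in\operatorname{Aut}\Gamma$ with $f(t_\alpha)\in u_\alpha Z$ for all $\alpha$. If $G=\mathrm{SL}_n$, then $f$ can be chosen to extend to an automorphism of $\mathrm{GL}_n(R)$.*

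*Proof.* **Good rings.** Put $P=\Gamma/Z$. By [BG, Theorem 2.7(1)], the $\operatorname{Aut}(P)$-orbit of $(t_\alpha Z)$ is definable in $P$. So it suffices to lift each $f\in\operatorname{Aut}(P)$ to $\Gamma$.

A finitely generated subgroup of $P$ lies in the image of $G(R_0)$ for some finitely generated subring $R_0$. The group $G(R_0)/E(R_0)$ is nilpotent [HV]. Hence every finitely generated perfect subgroup of $P$ lies in $E_{\rm ad}(R)$. Since $E_{\rm ad}(R)$ is a union of such subgroups, it is characteristic in $P$.

By [Bu, Theorem 1], every automorphism of $E_{\rm ad}(R)$ is a composite of a ring automorphism, conjugation by an element of $G_{\rm ad}(R)$, and a graph automorphism. The graph automorphism may differ on finitely many direct factors of $R$. Each of these three kinds is induced by an automorphism of $G(R)$, and in type $A_{n-1}$ by an automorphism of $\mathrm{GL}_n(R)$.

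We may therefore assume that $f$ fixes $E_{\rm ad}(R)$ pointwise. Then $g^{-1}f(g)$ centralizes $E_{\rm ad}(R)$ for every $g\in P$, so $f$ is the identity.

**$\mathrm{SL}_3$ over a domain.** Let $K$ be the fraction field. Let $\theta$ say, for all distinct $i,j,k$:

- $u_{ik}=[u_{ij},u_{jk}]$, and $u_{ik}$ commutes with $u_{ij}$ and $u_{jk}$;
- $u_{ik}$ is not central, and, if $\operatorname{char}K\ne2$, also $u_{ik}^2\ne1$.

Suppose $\theta$ holds. Over $\bar K$, every eigenspace and generalized eigenspace of $z=u_{ik}$ is invariant under $u_{ij}$ and $u_{jk}$. So $z$ has determinant $1$ on each of them.

If $z$ has more than one eigenvalue, this forces $\operatorname{char}K\ne2$ and $z\sim\operatorname{diag}(1,-1,-1)$, which $\theta$ excludes. So $z$ has a single eigenvalue $\lambda$, with eigenspace of dimension $e\in\{1,2\}$. From $\lambda^3=\lambda^e=1$ we get $\lambda=1$. If $e=1$, the centralizer of $z$ is abelian, so $z=[u_{ij},u_{jk}]=1$, a contradiction. Thus each $N_{ik}=u_{ik}-I$ has rank one and square zero.

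For two such matrices $N$ and $M$, the commutator $[I+N,I+M]$ has trace $3+(\operatorname{tr}NM)^2$. If it is unipotent, then $\operatorname{tr}NM=0$, so $MN=0$ or $NM=0$. The commutator then equals $I+NM$ or $I-MN$, respectively. Each ordered triple $(i,j,k)$ is therefore of one of two kinds.

- *Direct:* $N_{ik}=N_{ij}N_{jk}$ and $N_{jk}N_{ij}=0$. Then $\operatorname{im}N_{ik}=\operatorname{im}N_{ij}\ne\operatorname{im}N_{jk}$.
- *Reversed:* $N_{ik}=-N_{jk}N_{ij}$ and $N_{ij}N_{jk}=0$. Then $\operatorname{im}N_{ik}=\operatorname{im}N_{jk}\ne\operatorname{im}N_{ij}$.

Being direct is equivalent to $\operatorname{im}N_{ik}=\operatorname{im}N_{ij}$, which is symmetric in $j,k$. It is also equivalent to $\operatorname{im}N_{ik}\ne\operatorname{im}N_{jk}$, which is symmetric in $i,j$. So all six triples are of the same kind. After applying the inverse transpose if necessary, all are direct.

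The line $L_i=\operatorname{im}N_{ij}$ now depends only on $i$. The map $N_{ij}$ kills $L_i$ and $L_k$ but not $L_j$, so the three lines are independent. In an adapted basis, $N_{ij}=c_{ij}e_{ij}$ with $c_{ij}c_{jk}=c_{ik}$. Rescale the basis so that $c_{12}=c_{23}=1$. Then all $c_{ij}=1$.

Thus $N_{ij}=\gamma e_{ij}\gamma^{-1}$ for some $\gamma\in\mathrm{GL}_3(K)$. The $e_{ij}$ with $i\ne j$ generate the $R$-algebra $M_3(R)$, so conjugation by $\gamma$ maps $M_3(R)$ into itself. As a linear map it has determinant $1$, so it is an automorphism of $M_3(R)$. This gives the required automorphisms of $\mathrm{SL}_3(R)$ and $\mathrm{GL}_3(R)$. ∎

The next lemma places an arbitrary model and a matrix group inside one ultrapower.

**Lemma 2.3.** *Let $R$ be admissible for $G$, or let $(G,R)=(\mathrm{GL}_n,\mathcal O)$ with $n\ge3$. Suppose $H\equiv G(R)$. Then there are an ultrapower $R^*$, an elementary embedding $H\preceq G(R^*)$ and an elementary subring $S\preceq R^*$ such that*
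$$HZ^*=G(S)Z^*,\qquad\text{where } Z^*=Z(G(R^*)).$$

*Proof.* Put $\Gamma=G(R)$. Every element of $\mathrm{SL}_n(\mathcal O)$ is a product of boundedly many elementary matrices [CK], hence of boundedly many commutators. So $\mathrm{SL}_n(\mathcal O)$ is definable in $\mathrm{GL}_n(\mathcal O)$. Relativizing $\theta$ to it shows that the conclusion of Lemma 2.2 also holds for $\mathrm{GL}_n(\mathcal O)$.

In both cases, each solution $(u_\alpha)$ of $\theta$ in $\Gamma$ gives a structure $(\Gamma,(u_\alpha Z))$ isomorphic to $\Gamma^\sharp$. For a sentence $\sigma$ true in $\Gamma^\sharp$, the statement "every solution of $\theta$ gives a model of $\sigma$" is a group sentence true in $\Gamma$. Hence a solution of $\theta$ in $H$ gives an expansion $H^\sharp\equiv\Gamma^\sharp$. By the Keisler–Shelah theorem, $H^\sharp$ embeds elementarily in an ultrapower $G(R^*)^\sharp$.

Put $S=\rho(H\cap X^*)$. By Lemma 2.1 this is an elementary subring of $R^*$. By elementarity, for each $h\in H$ some tuple in $H$ codes an element of $hZ^*$. So $H\subset G(S)Z^*$. Conversely, each $M\in G(S)$ has a code in $H$, and elementarity gives $h\in H$ with $M\in hZ^*$. ∎

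## 3. Proof of Theorem A

If $S\equiv R$, then $G(S)\equiv G(R)$, because the same ring formulas define both groups.

Conversely, let $H\equiv G(R)$ and apply Lemma 2.3. Both $H$ and $G(S)$ are elementary subgroups of $G(R^*)$. Since $HZ^*=G(S)Z^*$, they have the same set of commutators.

We claim that $H\cap Z^*=G(S)\cap Z^*$. Let $z\in H\cap Z^*$. By (1) for the admissible ring $R^*$, the element $z$ is a product of $N$ commutators in $G(R^*)$ for some $N$. By elementarity it is a product of $N$ commutators in $H$. So $z\in G(S)$. The other inclusion is symmetric.

Call this common subgroup $C$. It is an elementary subgroup of $Z^*$, hence pure, and it has finite exponent. A pure subgroup of finite exponent of an abelian group is a direct factor [Ka, Theorem 7]. Write $Z^*=C\times C'$. Then
$$H\times C'=HZ^*=G(S)Z^*=G(S)\times C'$$
as internal direct products. Taking the quotient by $C'$ gives $H\cong G(S)$. ∎

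**Corollary 3.1.** *If $R$ is finitely generated and admissible, then every finitely generated group elementarily equivalent to $G(R)$ is isomorphic to $G(R)$. In particular, $\mathrm{SL}_n(\mathbb Z[x_1,\dots,x_d])$ is first-order rigid for all $n\ge3$.*

*Proof.* Such a group is $G(S)$ with $S\equiv R$. The entries of its generators generate $S$, since each $s\in S$ is an integer polynomial in the entries of $x_\alpha(s)$. Elementarily equivalent finitely generated rings are isomorphic [AKNS]. Finally, $\mathrm{SL}_n(\mathbb Z[x_1,\dots,x_d])$ equals its elementary subgroup [Su], so it is finitely generated. ∎

**Proposition 3.2.** *Let $R=(\mathbb Z/4)^{\mathbb N}\times(\mathbb F_2[\epsilon]/(\epsilon^2))^{\mathbb N}$. There is a group $H\equiv\mathrm{SL}_3(R)$ that is not isomorphic to $\mathrm{SL}_3(S)$ for any $S\equiv R$.*

*Proof.* Both $\mathrm{SL}_3(\mathbb Z/4)$ and $\mathrm{SL}_3(\mathbb F_2[\epsilon]/(\epsilon^2))$ are extensions of the simple group $\mathrm{SL}_3(\mathbb F_2)$ by its adjoint module $\mathfrak{sl}_3(\mathbb F_2)$. This is the Steinberg module, which is irreducible and projective. So both extensions split, and both are isomorphic to one group $\Delta$. Hence $\mathrm{SL}_3(R)\cong\Delta^{\mathbb N}$.

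Let $H\le\Delta^{\mathbb N}$ consist of the eventually constant sequences. Represent a sequence by the partition of $\mathbb N$ into its level sets. Then the same formulas interpret $\Delta^{\mathbb N}$ in the Boolean algebra of all subsets of $\mathbb N$, and $H$ in the algebra of finite and cofinite subsets. All infinite atomic Boolean algebras are elementarily equivalent, so $H\equiv\mathrm{SL}_3(R)$.

The idempotent $(0,1)\in R$ is definable as the largest idempotent killed by $2$. So every $S\equiv R$ is a product of two infinite rings, and $\mathrm{SL}_3(S)$ is a product of two infinite groups. We show that $H$ is not.

Suppose $\Delta$ is generated by two commuting subgroups. One of them maps onto $\mathrm{SL}_3(\mathbb F_2)$. The other then lies in the fixed space of the adjoint module, so it is trivial.

Consequently, if $H=H_1\times H_2$, there is a partition $\mathbb N=I_1\sqcup I_2$ with $H_j$ supported on $I_j$. The two components of a nontrivial constant sequence have supports $I_1$ and $I_2$, and both are eventually constant. So some $I_j$ is finite, and then $H_j$ is finite. ∎

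## 4. Proof of Theorem B

Put $\Gamma=G(R)$, and let $W$ be the set of commutators and $m$-th powers. Let $\Gamma^*$ be the ultrapower by a nonprincipal ultrafilter on $\mathbb N$. Consider the condition
$$\operatorname{Hom}(\Gamma^*,\mathbb Z/p)\text{ is finite for every prime }p\mid m.\tag{$*$}$$

**(b)⇒(a).** The elements $[g,h]$ and $g^m$ depend only on $gZ$ and $hZ$. So, by Lemma 2.1, the relation "$y$ codes $w$" is definable for $w\in W$, with parameters $t_\alpha$. For $w\in\Sigma$ it is definable with finitely many more parameters. Multiplication of coded matrices extends the definition to products of at most $N$ such elements.

**($*$)⇒(b).** The group $\Gamma^*/\langle W^*\rangle$ is abelian of exponent dividing $m$, so it is finite by ($*$). Let $\Sigma'$ be a set of coset representatives. The increasing sets $(W^*)^N\Sigma'$ are definable over $\Sigma'$ and cover $\Gamma^*$. By $\aleph_1$-saturation, one of them equals $\Gamma^*$. For this $N$, the existence of such a set of $|\Sigma'|$ elements is a first-order sentence, so it holds in $\Gamma$.

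For the remaining implications we use central automorphisms, as [MS1] does for $\mathrm{GL}_n$. Let $\bar c$ be the finite tuple of parameters in $\Gamma$ used in (a) or (c). Fix a prime $p\mid m$ and an element $z\in Z$ of order $p$. Let $\mathcal N$ be the group of homomorphisms $\chi:\Gamma^*\to\langle z\rangle$ that kill $\bar c$. It has finite index in $\operatorname{Hom}(\Gamma^*,\langle z\rangle)$. To prove ($*$), it suffices to show that $\mathcal N$ is finite.

By (1), each $\chi$ kills $z$. Hence $\sigma_\chi(g)=g\chi(g)$ defines a faithful action of $\mathcal N$ on $\Gamma^*$ by automorphisms fixing $\bar c$. Its orbits have at most $p$ elements.

**(a)⇒($*$).** If $y$ codes $g$, then $\sigma_\chi(y)$ codes $\sigma_\chi(g)$, since coding is definable over $\bar c$. But $y$ and $\sigma_\chi(y)$ agree modulo the centre, so they code the same matrix. Thus $\sigma_\chi(g)=g$, and $\mathcal N$ is trivial.

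**(c)⇒($*$).** A bi-interpretation gives a domain $T$, interpreted on a quotient of a subset of $\Gamma^k$, and a surjection from a subset of some $T^l$ onto $\Gamma$. All these data are definable over $\bar c$.

So $\mathcal N$ acts on the domain $T^*$ with orbits of size at most $p^k$. The action is faithful, because the surjection is equivariant. On the fraction field $L$ of $T^*$, orbits have size at most $p^{2k}$. Every element of $L$ is therefore separable of degree at most $p^{2k}$ over the fixed field $L^{\mathcal N}$. The primitive element theorem gives $[L:L^{\mathcal N}]\le p^{2k}$, so $|\mathcal N|\le p^{2k}$.

Finally, (a)⇒(c) is immediate when $R$ is a domain. ∎

## 5. Symbol length and the proof of Theorem C

Let $R$ be a Euclidean domain with fraction field $K$. Let $n\ge3$, and let $m$ be the order of the cyclic group $Z(\mathrm{SL}_n(R))$. Put
$$D=\bigoplus_{\mathfrak p\ne0}(R/\mathfrak p)^\times .$$
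The tame symbol $\partial=(\partial_{\mathfrak p}):K_2(K)\to D$ is given by
$$\partial_{\mathfrak p}\{f,g\}=(-1)^{v(f)v(g)}g^{v(f)}f^{-v(g)}\bmod\mathfrak p,\qquad v=v_{\mathfrak p}.$$
We use the following classical facts [Mi, We].

- $K_2(K)$ is central in the Steinberg group $\mathrm{St}(K)$.
- $K_2(K)$ is presented by the bimultiplicative symbols $\{f,g\}$, subject to $\{f,1-f\}=1$.
- $\partial_{\mathfrak p}$ kills the image of $K_2(R_{\mathfrak p})$.

Units count as squarefree. For $b$ squarefree and $a$ coprime to $b$, let $\langle a,b\rangle\in D$ have component $a\bmod\mathfrak p$ at each $\mathfrak p\mid b$, and $1$ elsewhere. By the Chinese remainder theorem, every element of $D$ has this form.

**Proposition 5.1.** *The group $\mathrm{SL}_n(R)$ satisfies condition (b) of Theorem B if and only if, for some $\ell$, every element of $D/D^m$ is a product of $\ell$ elements $\partial\{f,g\}$.*

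### Necessity

A *word of length $N$* means a product of $N$ generators $x_{ij}(a)\in\mathrm{St}(K)$ with $i,j\le n$.

*Step 1. For each $N$ there is $\ell$ such that every word of length at most $N$ lying in $K_2(K)$ is a product of $\ell$ symbols.*

The idea comes from [vdK]. If the claim fails, there is a sequence of such words whose symbol lengths tend to infinity. We may assume that they all have the same sequence of indices. They define an element of $K_2(K^*)$, which is a finite product of symbols because $K^*$ is a field. Applying the natural homomorphism $\mathrm{St}(K^*)\to\mathrm{St}(K)^*$ bounds the symbol length of infinitely many of the words, a contradiction.

*Step 2. Lifts of elements of $\mathrm{SL}_n(R)$ have bounded length modulo $B=\partial^{-1}(D^m)$.*

Let $Q$ be the preimage of $\mathrm{SL}_n(K)$ in $\mathrm{St}(K)/B$. It is a central extension of $\mathrm{SL}_n(K)$ by $K_2(K)/B$, a group of exponent dividing $m$. By Gaussian elimination, each element of $Q$ is a word of bounded length times an element of $K_2(K)/B$. So all commutators and $m$-th powers in $Q$ are words of bounded length.

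For $g\in\mathrm{SL}_n(R)=E_n(R)$, let $\tilde g\in\mathrm{St}(K)$ be the image of a lift of $g$ to $\mathrm{St}(R)$. Since $\partial$ kills $K_2(R)$, the rule $g\mapsto\tilde gB$ is a well-defined homomorphism to $Q$, and each of its values is represented by a word. By (b), there is $N'$ such that every $\tilde gB$ is represented by a word of length at most $N'$.

*Step 3. Every element of $D$ arises from such a lift.*

Let $y=\langle a,c\rangle\ne1$, and choose $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(R)$. In $\mathrm{St}(K)$ put
$$w(u)=x_{12}(u)x_{21}(-u^{-1})x_{12}(u),\qquad h(u)=w(u)w(1)^{-1}.$$
Then $h(u)h(v)=\{u,v\}h(uv)$. Conjugation by $h(u)$ sends $x_{12}(t)$ to $x_{12}(u^2t)$ and $w(t)$ to $w(u^2t)$; see [Mi, §9]. Two lifts of $g$ are
$$\beta=x_{12}(a/c)\,w(-1/c)\,x_{12}(d/c),\qquad \gamma=x_{21}(c/a)\,h(a)\,x_{12}(b/a).$$
Using $x_{21}(c/a)=x_{12}(a/c)w(-a/c)x_{12}(a/c)$, we get
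$$\gamma=x_{12}(a/c)\,h(a)\,w(-1/(ac))\,x_{12}(d/c)=\{a,-1/(ac)\}\beta=\{c,a\}\beta .$$

Put $\xi=\tilde g\beta^{-1}\in K_2(K)$. If $\mathfrak p\nmid c$, then $\tilde g$ and $\beta$ both come from $\mathrm{St}(R_{\mathfrak p})$, so $\partial_{\mathfrak p}\xi=1$. If $\mathfrak p\mid c$, then $\tilde g$ and $\gamma$ both come from $\mathrm{St}(R_{\mathfrak p})$, so $\partial_{\mathfrak p}\xi=\partial_{\mathfrak p}\{c,a\}=a$. Hence $\partial\xi=y$.

By Step 2, $\xi$ is congruent modulo $B$ to a word of length at most $N'+5$. This word lies in $K_2(K)$. By Step 1 it is a product of $\ell$ symbols, with $\ell$ independent of $y$. Applying $\partial$ proves necessity.

### Sufficiency

We show that every homomorphism $\chi$ from $\mathrm{SL}_n(R^*)$ to a cyclic group of order $m$ is trivial. This gives ($*$), and hence (b). The use of Mennicke symbols over nonstandard rings goes back to Carter, Keller and Paige.

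The map $\chi$ kills the perfect group $E_n(R^*)$. The ring $R$ has stable rank at most $2$, and hence so does $R^*$. Thus $\mathrm{SL}_n(R^*)$ is generated by $E_n(R^*)$ and $\mathrm{SL}_2(R^*)$.

For a unimodular pair $(a,b)$ over $R^*$, let $M(a,b)$ be the value of $\chi$ on any matrix in $\mathrm{SL}_2(R^*)$ with that first row. Mennicke's identities, which are proved inside $\mathrm{SL}_3$ [Mi, §13], say that $M$ is symmetric and bimultiplicative, and that
$$M(a+tb,b)=M(a,b),\qquad M(u,b)=1\ \text{ for every unit }u.$$
We must show that $M$ is trivial.

We transfer the notion "squarefree" and the maps $\langle\cdot,\cdot\rangle$ and $\partial\{\cdot,\cdot\}$ to $R^*$, $K^*$ and $D^*$. The factorization facts used below hold in $R$ and transfer by Łoś's theorem. In particular:
$$\text{every nonzero element of }R^*\text{ is a product of $m$ squarefree elements and an $m$-th power.}\tag{2}$$

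Define $\psi$ on $D^*$ by $\psi\langle a,b\rangle=M(a,b)$. We check that this is well defined. For fixed $b$, the element $\langle a,b\rangle$ determines $a$ modulo $b$. If $bb'$ is squarefree, then $\langle a,b\rangle=\langle a',bb'\rangle$, where $a'\equiv a\pmod b$ and $a'\equiv1\pmod{b'}$. In that case
$$M(a',bb')=M(a,b)M(1,b')=M(a,b).$$
Any two squarefree elements have a squarefree common multiple, so $\psi$ is well defined. Writing two elements of $D^*$ with a common $b$ shows that $\psi$ is a homomorphism. It kills $m$-th powers.

If $a$ and $b$ are coprime and squarefree, then $\partial\{b,a\}=\langle a,b\rangle\langle b,a\rangle^{-1}$. By the symmetry of $M$, the map $\psi$ kills this element.

If $f$ and $g$ are any squarefree elements, write $f=ef'$ and $g=eg'$ with $e,f',g'$ pairwise coprime. Then
$$\{f,g\}=\{e,-1\}\{e,g'\}\{f',e\}\{f',g'\},$$
so $\psi$ kills $\partial\{f,g\}$. By (2) and bimultiplicativity, $\psi$ kills $\partial\{f,g\}$ for all nonzero $f,g\in K^*$.

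The hypothesis on $D/D^m$ transfers to $D^*$, so $\psi$ is trivial. Thus $M(a,b)=1$ for squarefree $b$, and by (2) for all $b\ne0$. If $b=0$, then $a$ is a unit and again $M(a,b)=1$. This proves Proposition 5.1. ∎

### Proof of Theorem C

Let $R=F[x]$. By Theorem B, bi-interpretability of $\mathrm{SL}_n(R)$ with $R$, or with any domain, is equivalent to the condition in Proposition 5.1. We use Milnor's exact sequence [We, Chapter III]:
$$1\to K_2(F)\to K_2(K)\xrightarrow{\ \partial\ }D\to1 .$$
It shows at once that finite symbol length of $K_2(K)/m$ implies that condition.

Conversely, suppose the condition holds with bound $\ell$. Then each element of $K_2(K)/m$ is a product of $\ell$ symbols and an element coming from $K_2(F)$.

For $\lambda\in F$, let $f_\lambda$ be the first nonzero coefficient of the Laurent expansion of $f$ in $x-\lambda$. The specialization homomorphism $s_\lambda:K_2(K)\to K_2(F)$ sends $\{f,g\}$ to $\{f_\lambda,g_\lambda\}$. The homomorphism $s_1/s_0$ kills $K_2(F)$ and sends each symbol to a product of two symbols. It is onto, since it sends $\{u,1+(v-1)x\}$ to $\{u,v\}$. So $K_2(F)/m$ has symbol length at most $2\ell$, and $K_2(K)/m$ has symbol length at most $3\ell$. This proves the equivalence.

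**(i)** If $F$ is algebraically closed, then $D$ is divisible. If $F$ is real closed, then $m\le2$, and every element of $D/D^2$ has the form $\partial\{\prod_i(x-\lambda_i),-1\}$.

In the remaining cases $K$ is a $C_s$-field for some $s$, and it contains a primitive $m$-th root of unity. The Merkurjev–Suslin theorem identifies $K_2(K)/m$ with the $m$-torsion of the Brauer group, taking symbols to symbol algebras. Matzri [Ma] bounds the symbol length of each prime-power part of this group in terms of $s$ and $m$.

**(ii)** Let $v:K^\times\to\Lambda$ be the valuation given by the lexicographically least monomial in $x,t_1,t_2,\dots$. Here $\Lambda$ is free abelian on the values of the variables. Fix a prime $p\mid m$.

For $f\ne0,1$, two of $v(f)$, $v(1-f)$ and $0$ coincide. So the rule $\{f,g\}\mapsto v(f)\wedge v(g)$ defines a homomorphism
$$K_2(K)/m\to\textstyle\bigwedge^2(\Lambda/p\Lambda).$$
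A product of $\ell$ symbols maps to a bivector of rank at most $2\ell$. The element $\prod_{i=1}^N\{t_{2i-1},t_{2i}\}$ maps to a bivector of rank $2N$. So the symbol length is infinite. ∎

The next consequence bears on the question in [BG] about $\mathbb Z[x_1,\dots,x_d]$, which we do not settle.

**Corollary 5.2.** *Let $n\ge4$ be even and let $d\ge1$. If $\mathrm{SL}_n(\mathbb Z[x_1,\dots,x_{d+1}])$ is bi-interpretable with $\mathbb Z$, then $K_2(\mathbb Q(x_1,\dots,x_d))/2$ has finite symbol length.*

*Proof.* The group is perfect [Su], so by Theorem B it is boundedly generated by commutators and squares. Put $F=\mathbb Q(x_1,\dots,x_{d-1})$. Every element of $\mathrm{SL}_n(F[x_d])$ lies in a subgroup $E_n(\mathbb Z[x_1,\dots,x_d,1/f])$ with $0\neq f\in\mathbb Z[x_1,\dots,x_{d-1}]$. Each such subgroup is a quotient of the given group. So $\mathrm{SL}_n(F[x_d])$ satisfies (b), and Theorems B and C apply. ∎

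## 6. Proof of Theorem D

Given $S\equiv\mathcal O$ and $S^\times=\mu_S\times U$, we have $U\cong S^\times/\mu_S\equiv\mathbb Z^r$. Let $\pi_0:U\to V_S$ be the natural map, and let $\delta(g)$ be the $U$-component of $\det g$. For $u\in U$ we have $\delta(gu)=\delta(g)u^n$, and $U$ is torsion-free. Hence
$$\mathrm{GL}_n(S)\to\mathcal G(S,U,U,\pi_0),\qquad g\mapsto(gU,\delta(g))\tag{3}$$
is an isomorphism.

### The listed groups are elementarily equivalent to $\mathrm{GL}_n(\mathcal O)$

Let $A\equiv\mathbb Z^r$, and let $\pi:A\to V_S$ be onto. By counting, $\ker\pi=A^n$. By the Keisler–Shelah theorem, followed by a further ultrapower, there is an ultrafilter for which $A^*$ and $U^*$ are isomorphic and $\aleph_1$-saturated.

By saturation, the map
$$U^*\to\varprojlim_k U^*/(U^*)^k\cong\widehat{\mathbb Z}^r$$
is onto. Its kernel is divisible, because $U^*$ is torsion-free. So $U^*$ is the direct product of $\widehat{\mathbb Z}^r$ and a divisible group.

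Since $\mathrm{GL}_r(\widehat{\mathbb Z})\to\mathrm{GL}_r(\mathbb Z/n)$ is onto, every automorphism of $U^*/(U^*)^n$ lifts to $U^*$. We can therefore choose the isomorphism $A^*\to U^*$ so that it carries $\pi^*$ to $\pi_0^*$. Ultrapowers commute with fibre products, so (3) gives
$$\mathcal G(S,U,A,\pi)^*\cong\mathrm{GL}_n(S)^*.$$
Thus $\mathcal G(S,U,A,\pi)\equiv\mathrm{GL}_n(\mathcal O)$.

### Every model is on the list

Let $H\equiv\mathrm{GL}_n(\mathcal O)$. Take $H\preceq\mathrm{GL}_n(\mathcal O^*)$ and $S\preceq\mathcal O^*$ as in Lemma 2.3. Write $Z^*=\mu\times Y$, where $Y$ is the ultrapower of $\langle\varepsilon_1,\dots,\varepsilon_r\rangle$.

The finite set $\mu$ is definable both in the group and in the ring, so it lies in $H$ and in $S$. Put $U=Y\cap S$ and $A=Y\cap H$. Then
$$S^\times=\mu\times U,\qquad Z(H)=\mu\times A,\qquad HY=\mathrm{GL}_n(S)Y.$$
Passing to quotients by $\mu$ shows that $U$ and $A$ are elementary subgroups of $Y$. So $A\equiv\mathbb Z^r$, and the inclusions identify $A/A^n$, $Y/Y^n$ and $V_S$. Let $\pi:A\to V_S$ be the resulting epimorphism.

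We apply (3) to the pair $(\mathcal O^*,Y)$. First we check that $\delta(H)\subset A$. For every $g$ there is a central $z$ with $g^nz^{-1}\in\mathrm{SL}_n(\mathcal O^*)$, namely $z=\det g$. This subgroup is definable by a group formula. So for $h\in H$ we can choose such a $z$ in $Z(H)$. Then $(\det h)^n=z^n$. Since $Y$ is torsion-free, $\delta(h)$ is the $Y$-component of $z$, which lies in $A$.

Thus (3) embeds $H$ in $\mathcal G(S,U,A,\pi)$. The image projects onto $\mathrm{GL}_n(S)/U$, because $HY=\mathrm{GL}_n(S)Y$. It also contains the kernel $\{1\}\times A^n$ of this projection, because $a\in A$ maps to $(1,a^n)$. So the embedding is onto, which proves (i).

### Finitely generated models

Suppose that $\mathcal G(S,U,A,\pi)$ is finitely generated. Then so are its quotients $A$ and $\mathrm{GL}_n(S)/U$. Hence $A\cong\mathbb Z^r$, and $\mathrm{GL}_n(S)=\mathrm{GL}_n(S_0)U$ for a finitely generated subring $S_0$. Each $x_{12}(s)$ is a commutator, so it lies in $\mathrm{GL}_n(S_0)$. Therefore $S=S_0$, and $S\cong\mathcal O$ by [AKNS]. If $r=0$, this proves first-order rigidity.

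Now let $r\ge1$. The twisting below is analogous to the one in the classical non-cancellation examples; compare [Og].

Multiplying the $\varepsilon_i$ by roots of unity does not change $\Gamma_k$. So we may assume that the $\varepsilon_i$ form a basis of the given complement $U$. Put $U_k=\langle\varepsilon_1^k,\varepsilon_2,\dots,\varepsilon_r\rangle$. For $k$ coprime to $n$, the map (3) restricts to an isomorphism
$$\Gamma_k\cong\mathcal G(\mathcal O,U,U_k,\pi_0|_{U_k}).$$
So $\Gamma_k\equiv\mathrm{GL}_n(\mathcal O)$. It is finitely generated, since it has finite index in $\mathrm{GL}_n(\mathcal O)$.

An epimorphism $\pi:\mathbb Z^r\to V_{\mathcal O}$ is a matrix in $\mathrm{GL}_r(\mathbb Z/n)$. Let $k\ge1$ represent its determinant. Since $\mathrm{SL}_r(\mathbb Z)\to\mathrm{SL}_r(\mathbb Z/n)$ is onto, a change of basis of $\mathbb Z^r$ turns this matrix into $\operatorname{diag}(k,1,\dots,1)$. So every finitely generated model is isomorphic to some $\Gamma_k$. This description depends only on $k$ modulo $n$, and inverting a basis vector changes the sign of $k$. So $\Gamma_k\cong\Gamma_l$ when $k\equiv\pm l\pmod n$.

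### The groups $\Gamma_k$ are otherwise distinct

We first check the classical fact that every automorphism $f$ of $\mathrm{SL}_n(\mathcal O)$ extends to $\mathrm{GL}_n(\mathcal O)$. By Lemma 2.2, after composing with an extendable automorphism we may assume that $f$ is an automorphism of $\mathrm{SL}_n(\mathcal O)^\sharp$. By Lemma 2.1, $f$ induces a ring automorphism $\sigma$, and $f(g)$ agrees with $\sigma(g)$ modulo the centre. The discrepancy is a homomorphism from a perfect group to an abelian group, so it is trivial. Hence $f=\sigma$, which extends.

Now let $f:\Gamma_k\to\Gamma_l$ be an isomorphism. Both groups have derived subgroup $\mathrm{SL}_n(\mathcal O)$. Let $\hat f\in\operatorname{Aut}\mathrm{GL}_n(\mathcal O)$ extend the restriction of $f$ to this subgroup. For $g\in\Gamma_k$, the elements $f(g)$ and $\hat f(g)$ act in the same way on $\mathrm{SL}_n(\mathcal O)$ by conjugation. So they differ by a scalar, and their determinants differ by an $n$-th power.

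The abelianizations of $\mathrm{GL}_n(\mathcal O)$, $\Gamma_k$ and $\Gamma_l$ modulo torsion are $U$, $U_k$ and $U_l$. In the bases above, $f$ and $\hat f$ induce matrices $T,\hat T\in\mathrm{GL}_r(\mathbb Z)$. The previous paragraph gives
$$\operatorname{diag}(l,1,\dots,1)\,T\equiv\hat T\,\operatorname{diag}(k,1,\dots,1)\pmod n .$$
Taking determinants gives $l\equiv\pm k\pmod n$. This proves (ii).

For $n\ge3$, we have $\varphi(n)/2=1$ exactly when $n\in\{3,4,6\}$. Together with the case $r=0$, this proves (iii). ∎

## References

- [AH] E. Abe, J. Hurley, *Centers of Chevalley groups over commutative rings*, Comm. Algebra 16 (1988).
- [AKNS] M. Aschenbrenner, A. Khélif, E. Naziazeno, T. Scanlon, *The logical complexity of finitely generated commutative rings*, IMRN 2020.
- [AM] N. Avni, C. Meiri, *On the model theory of higher rank arithmetic groups*, Duke Math. J. 172 (2023); arXiv:2008.01793.
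- [Bu] E. Bunina, *Automorphisms of Chevalley groups of different types over commutative rings*, J. Algebra 355 (2012); arXiv:1108.0529.
- [BG] E. Bunina, P. Gvozdevsky, *Regular bi-interpretability and finite axiomatizability of Chevalley groups*, arXiv:2311.01954.
- [CK] D. Carter, G. Keller, *Bounded elementary generation of $\mathrm{SL}_n(\mathcal O)$*, Amer. J. Math. 105 (1983).
- [DV] R. K. Dennis, L. Vaserstein, *On a question of M. Newman on the number of commutators*, J. Algebra 118 (1988).
- [HV] R. Hazrat, N. Vavilov, *$K_1$ of Chevalley groups are nilpotent*, J. Pure Appl. Algebra 179 (2003).
- [vdK] W. van der Kallen, *$\mathrm{SL}_3(\mathbb C[X])$ does not have bounded word length*, Lecture Notes in Math. 966 (1982).
- [Ka] I. Kaplansky, *Infinite Abelian Groups*, University of Michigan Press, 1954.
- [Ma] E. Matzri, *Symbol length in the Brauer group of a field*, Trans. Amer. Math. Soc. 368 (2016).
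- [Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Princeton University Press, 1971.
- [MS1] A. Myasnikov, M. Sohrabi, *Bi-interpretability with $\mathbb Z$ and models of the complete elementary theories of $\mathrm{SL}_n(\mathcal O)$, $\mathrm T_n(\mathcal O)$ and $\mathrm{GL}_n(\mathcal O)$, $n\ge3$*, arXiv:2004.03585.
- [MS2] A. Myasnikov, M. Sohrabi, *Groups elementarily equivalent to the classical matrix groups*, arXiv:2405.14476.
- [Og] F. Oger, *Cancellation and elementary equivalence of groups*, J. Pure Appl. Algebra 30 (1983).
- [ST] D. Segal, K. Tent, *Defining $R$ and $G(R)$*, J. Eur. Math. Soc. 25 (2023); arXiv:2004.13407.
- [Su] A. Suslin, *On the structure of the special linear group over polynomial rings*, Math. USSR Izv. 11 (1977).
- [Ta] G. Taddei, *Normalité des groupes élémentaires dans les groupes de Chevalley sur un anneau*, Contemp. Math. 55 (1986).
- [We] C. Weibel, *The K-book*, American Mathematical Society, 2013.
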